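\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Q{\mathbb Q}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}
\newcommand\eqL{\overset{\mathcal L}{=}}

\title[Large deviations and ordering for QuickSelect]
{Sharp large deviations and stochastic ordering for
{\tt QuickSelect} and {\tt QuickQuant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{{\tt QuickSelect}, {\tt QuickQuant}, worst-case {\tt Find}, large
deviations, stochastic ordering, log-concavity, transfer matrices, Dickman function}

\begin{document}

\begin{abstract}
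Let $C_{n,m}$ be the number of key comparisons that {\tt QuickSelect} uses to find
the key of rank~$m$ among $n$ keys in random order. We determine
$\P(C_{n,m} \geq k)$ to within a factor $(k/n)^{O(1)}$. One explicit formula covers
every~$n$, every~$m$, and every~$k$ from a constant multiple of~$n$ up to
$\binom n2 - n$. It shows that the quantile~$t$ affects the limiting tail at~$x$
through a factor $\exp[-x^{|1-2t|+o(1)}]$, and that the probability of quadratic
cost has a phase transition. We also prove that the limiting cost of finding the
$t$th quantile is stochastically increasing on $[0,1/2]$, which answers a question
of Fill and Hung; the corresponding assertion for finite~$n$ is false. Finally, we
prove that the tail of the limiting cost of worst-case {\tt Find} is asymptotically
a constant multiple of the convolution square of the Dickman function.
\end{abstract}

\maketitle

\section{Introduction and summary}
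\label{S:intro}

\subsection{Introduction}

Hoare's algorithm {\tt Find}~\cite{Hoare}, or {\tt QuickSelect}$(n,m)$, looks for
the key of rank~$m$ (the \emph{target}) in a list of $n$ distinct keys. The first
key of the current sublist serves as pivot and is compared with all the others. If
the pivot is the target, the algorithm stops. Otherwise it continues with the keys
on the target's side of the pivot, kept in their original order. We assume that the
list is in uniformly random order, and we write $C_{n,m}$ for the number of
comparisons. The cost of \emph{worst-case} {\tt Find} is
$W_n := \max_m C_{n,m}$, where all ranks are sought in the same list.

Knuth~\cite{Knuth} computed $\E C_{n,m}$ exactly. Gr\"ubel and
R\"osler~\cite{GR} proved that if $m/n \to t \in [0,1]$, then $C_{n,m}/n$ converges
in distribution to
\begin{equation}
\label{Z}
Z(t) = 1 + J(t) := \sum_{i=0}^{\infty} (R_i - L_i).
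\end{equation}
Here $[L_0,R_0] = [0,1]$, and $[L_{i+1},R_{i+1}]$ is obtained by cutting
$[L_i,R_i]$ at a uniformly distributed point and keeping the piece that
contains~$t$. The mean of $Z(t)$ is $2 + 2H(t)$, with
$H(t) := -t\ln t - (1-t)\ln(1-t)$. Hwang and Tsai~\cite{HT} showed that the extreme
ranks lead to the Dickman distribution, and Mahmoud, Modarres and Smythe~\cite{MMS}
treated a uniformly random rank.

The cost is linear in~$n$ on average but can be as large as $\binom n2$, so one
wants to know how likely each intermediate value is. Upper bounds on the right tail
were given by Devroye~\cite{Dev84}, Karp~\cite{Karp}, and Gr\"ubel~\cite{Gr98}. The
sharpest two-sided estimates that we have found in the literature are those of Fill
and Hung~\cite{FH}, whose paper is our starting point. They proved that $J(t)$ has
a density and that
\begin{equation}
\label{FHtail}
\P(J(t) > x) = \exp[-x\ln x - x\ln\ln x + O(x)].
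\end{equation}
Using a rate of convergence due to Kodaj and M\'ori~\cite{KM}, they carried
\eqref{FHtail} over to $\P(C_{n,m} > xn)$ for $x$ at most about
$\frac12 \ln n/\ln\ln n$; for larger~$x$ they obtained the upper bound
\cite[Section~11]{FH}. These estimates leave a factor $e^{O(x)}$ undetermined, and
they do not distinguish one quantile from another. Fill and Hung also left open
whether any two of the variables $Z(t)$, $0 < t \leq 1/2$, are stochastically
comparable \cite[Remark~3.5(a)]{FH}.

For worst-case {\tt Find}, Gr\"ubel and R\"osler~\cite{GR} and
Devroye~\cite{Dev01} showed that $W_n/n$ converges in distribution to a random
variable~$S$ that has a density and satisfies
\begin{equation}
\label{Sfix}
S \eqL 1 + \max\{US', (1-U)S''\},
\end{equation}
where $U$ is uniform on $(0,1)$, $S'$ and $S''$ are copies of~$S$, and the three are
independent. Fill and Matterer~\cite{FM} extended the convergence to other cost
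functions. Devroye proved that the tail of~$S$ decays superexponentially, and
P{\l}echa~\cite{Plecha} has recently studied this tail further. We know of no
earlier asymptotic equivalent for it.

Throughout, $A \asymp B$ means that $A = O(B)$ and $B = O(A)$. In
Sections~\ref{S:mgf} and~\ref{S:LD} all implied constants are absolute.

\subsection{Summary}

In Section~\ref{S:order} we couple the variables $Z(t)$ so that they form a concave
function of~$t$. It follows that the median is stochastically the hardest quantile.
In Section~\ref{S:logconcave} we prove a counterpart for finite~$n$: every
exponential moment of $C_{n,m}$ is log-concave in~$m$. In Section~\ref{S:mgf} we
combine this with a transfer-matrix argument to estimate the moment generating
function from both sides.

Section~\ref{S:LD} contains our main result, Theorem~\ref{T:main}. Define
\begin{equation}
\label{nu}
\nu(q,y) := \tfrac12\Bigl[(1+q)(1+y) + \sqrt{(1+q)^2(1-y)^2 + 4q^2y}\Bigr]
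\end{equation}
and, for $m \leq (n+1)/2$ (which by symmetry is no restriction),
\begin{equation}
\label{B}
B_{n,m}(k) := \inf_{z \geq 1,\ 0 < y \leq 1}\
\frac{z^{n-1-k}\,y^{1-m}}{mn} \prod_{j=1}^{n-2} \nu\Bigl(\frac{z^j}{j+1},\,y\Bigr).
\end{equation}
The theorem says that
\[
\P(C_{n,m} \geq k) = (k/n)^{O(1)}\,B_{n,m}(k)
\]
for all $k$ from a constant multiple of~$n$ up to $\binom n2 - n$, and that $W_n$
obeys the same estimate as the median. In terms of $x = k/n$, the undetermined
factor drops from $e^{O(x)}$ to $x^{O(1)}$, and the range grows from
$x = O(\ln n/\ln\ln n)$ to $x \leq (n-3)/2$.

In Section~\ref{S:explicit} we evaluate \eqref{B} for the limiting distributions,
for intermediate costs, and for quadratic costs. In Section~\ref{S:worst} we find an
asymptotic equivalent for $\P(S > x)$.

\section{Concavity in the quantile and stochastic ordering}
\label{S:order}

In this section we prove that the laws of the variables $Z(t)$ are concave in~$t$
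in a pathwise sense. (See Shaked and Shanthikumar~\cite{SS} for notions of this
kind.)

\begin{theorem}
\label{T:order}
There is a random function~$\Gamma$ on $[0,1]$, almost surely concave and symmetric
about $1/2$, such that $\Gamma(t) \eqL Z(t)$ for every~$t$. In particular,
\[
\P(Z(t) > x) \leq \P(Z(t') > x)
\qquad \text{for all $x$ and all } 0 \leq t \leq t' \leq 1/2.
\]
\end{theorem}

The pairs $(t - L_i, R_i - t)$ form a Markov chain. The successor $(a,b)^+$ of a
state $(a,b) \neq (0,0)$ is uniformly distributed, with respect to length, on
$([0,a]\times\{b\}) \cup (\{a\}\times[0,b])$. Let $\cG$ be the class of functions
$G:[0,\infty)^2 \to [0,\infty)$ that are concave, symmetric, and homogeneous of
degree one. Being concave and nonnegative, such a function is nondecreasing in each
argument. The point of the next lemma is that $\cG$ is preserved when we take
\emph{quantiles} over one step of the chain.

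\begin{lemma}
\label{L:quantile}
There are order-preserving maps $T_u:\cG \to \cG$, $0 < u < 1$, such that for $U$
uniform on $(0,1)$ we have $T_UG(a,b) \eqL G((a,b)^+)$ for every $G \in \cG$ and
$(a,b) \neq (0,0)$.
\end{lemma}

\begin{proof}
For $c,x \geq 0$ let
$\alpha(c,x) := \inf\{y \geq 0: G(y,c) \geq x\} \in [0,\infty]$.
This function is jointly convex, because $\{(y,c,x): G(y,c) \geq x\}$ is a convex
set. If $x \leq G(a,b)$, then $\alpha(b,x) \leq a$ and, by symmetry,
$\alpha(a,x) \leq b$. If $x > G(a,b)$, then both inequalities are reversed. In
either case
\begin{equation}
\label{onestep}
\P\bigl(G((a,b)^+) < x\bigr)
= \min\Bigl\{1,\ \frac{\alpha(a,x) + \alpha(b,x)}{a+b}\Bigr\}.
\end{equation}
Define
\[
T_uG(a,b) := \sup\{x \geq 0: \alpha(a,x) + \alpha(b,x) \leq u(a+b)\}.
\]
By~\eqref{onestep} this is the upper $u$-quantile of $G((a,b)^+)$, which gives the
distributional identity and the bounds $0 \leq T_uG \leq G$. The triples $(a,b,x)$
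satisfying the inequality in the definition form a convex cone that is symmetric in
$a$ and~$b$. Hence $T_uG \in \cG$. Finally, increasing~$G$ decreases~$\alpha$ and so
increases $T_uG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}]
Let $G_0(a,b) := a+b$ and $\widetilde T_uG := G_0 + T_uG$. For independent uniform
variables $U_1, U_2, \dots$, put
$G_i := \widetilde T_{U_1} \cdots \widetilde T_{U_i} G_0 \in \cG$.
Condition on $U_2, \dots, U_i$, apply Lemma~\ref{L:quantile}, and use induction
on~$i$. This shows that $G_i(a,b)$ is distributed as the sum of $G_0$ over the first
$i+1$ states of the chain started at $(a,b)$.

Since $\widetilde T_uG_0 \geq G_0$ and the maps preserve order, $G_i$ increases
with~$i$. The limit $\Gamma(t) := \lim_i G_i(t,1-t)$ therefore exists and has the
law~\eqref{Z}. It is bounded by $\Gamma(1/2)$, which is almost surely finite, and it
inherits concavity and symmetry. Such a function is nondecreasing on $[0,1/2]$.
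\end{proof}

\begin{remark}
\label{R:seven}
The ordering fails for finite~$n$. Given that the first pivot has rank
$1, \dots, 7$, the conditional probabilities of $\{C_{7,3} \leq 11\}$ are
$\frac16, \frac35, 1, 1, \frac34, \frac15, \frac16$, and those of
$\{C_{7,4} \leq 11\}$ are
$\frac16, \frac25, \frac{11}{12}, 1, \frac{11}{12}, \frac25, \frac16$. Thus
\[
\P(C_{7,3} > 11) = \tfrac{187}{420} > \tfrac{182}{420} = \P(C_{7,4} > 11).
\]
\end{remark}

\section{Log-concavity in the rank}
\label{S:logconcave}

In view of Remark~\ref{R:seven}, we need a substitute for Theorem~\ref{T:order} when
$n$ is finite. From now on we write
\[
N := n-1, \qquad z = e^{\theta} \geq 1, \qquad q_j := \frac{z^j}{j+1}.
\]

\begin{theorem}
\label{T:logconcave}
For every~$n$ and every $z \geq 1$, the sequence $\phi_a := \E z^{C_{n,a+1}}$,
$0 \leq a \leq N$, is log-concave. Moreover, $\phi_a \leq 2^N\phi_0$.
\end{theorem}

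\begin{proof}
Say that the algorithm is in state $(a,b)$ if the current sublist has $a$ keys below
the target and $b$ keys above it. Let $\phi(a,b)$ be the expected value of $z$
raised to the cost from that state. Then $\phi(a,b) = q_{a+b}F(a,b)$, where
\[
F(a,b) := 1 + \sum_{a'<a}\phi(a',b) + \sum_{b'<b}\phi(a,b').
\]
As Knuth~\cite{Knuth} did for the mean, we remove the sums by differencing. For
$a,b \geq 1$,
\begin{multline*}
F(a,b) - F(a-1,b) - F(a,b-1) + F(a-1,b-1) \\
= \phi(a-1,b) + \phi(a,b-1) - 2\phi(a-1,b-1).
\end{multline*}
Put $v(a,b) := F(a,b)/\prod_{i=0}^{a+b-1}(1+q_i) > 0$. Then $v = 1$ on the two axes.
For $a,b \geq 1$ and $j = a+b$ we get
\begin{equation}
\label{wave}
v(a,b) = v(a-1,b) + v(a,b-1) - \kappa_j\,v(a-1,b-1),
\end{equation}
with
\[
\kappa_j := \frac{1+2q_{j-2}}{(1+q_{j-1})(1+q_{j-2})}.
\]
The inequality $\kappa_j \leq 1$ is equivalent to $1/q_{j-1} \leq 1 + 1/q_{j-2}$,
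which holds because $z \geq 1$.

Consider the ratios
\[
\alpha(a,b) := \frac{v(a-1,b)}{v(a,b)}, \qquad
\beta(a,b) := \frac{v(a,b-1)}{v(a,b)},
\]
with $v := 0$ outside the quadrant. We claim that on each line $a+b = j \geq 1$ they
take values in $[0,1]$, that $\alpha$ is nondecreasing in~$a$, and that $\beta$ is
nonincreasing in~$a$. At the two ends of the line, $(\alpha,\beta)$ equals $(0,1)$
and $(1,0)$, and this settles $j = 1$. At an interior point, write
$\alpha' := \alpha(a,b-1) > 0$ and $\beta' := \beta(a-1,b) > 0$. By~\eqref{wave},
\[
\frac1{\alpha(a,b)} = 1 + \beta'\Bigl(\frac1{\alpha'} - \kappa_j\Bigr), \qquad
\frac1{\beta(a,b)} = 1 + \alpha'\Bigl(\frac1{\beta'} - \kappa_j\Bigr).
\]
By the claim for $j-1$, the first product has two nonnegative nonincreasing factors
and the second has two nonnegative nondecreasing factors. This proves the claim
for~$j$.

On the line $a+b = N+1$ we have $\alpha/\beta = \phi_{a-1}/\phi_a$ for
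$1 \leq a \leq N$. This ratio is thus nondecreasing, which is log-concavity.
Finally, $\phi_a/\phi_0 = v(a,N-a) \leq 2^N$ by~\eqref{wave}.
\end{proof}

\section{Two-sided bounds on the moment generating function}
\label{S:mgf}

In this section we estimate $\E z^{C_{n,m}}$ uniformly in all the parameters. Let
\begin{equation}
\label{Lambda}
\Lambda(\theta,y) := \theta N - \ln(mn) - (m-1)\ln y + \sum_{j=1}^{N-1}\ln\nu(q_j,y)
\end{equation}
and $X := \min\{e^{\theta n}, n\}$.

\begin{theorem}
\label{T:mgf}
For $n \geq 3$, $1 \leq m \leq (n+1)/2$, and $0 < \theta \leq 1$,
\[
\ln \E e^{\theta C_{n,m}} = \inf_{0<y\leq1}\Lambda(\theta,y) + O(1 + \ln X).
\]
\end{theorem}

The proof uses three lemmas. Let $\cE$ be the event that the target comes later in
the list than each of its (one or two) neighbors in rank. Equivalently, $\cE$ is the
event that the algorithm reaches the state $(0,0)$. A \emph{path} will mean a
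lattice path from $(0,0)$ with $N$ unit steps, each north or east. For
$1 \leq j \leq N-1$, its $j$th vertex is a \emph{corner} if steps $j$ and $j+1$
differ, and is \emph{straight} otherwise. The \emph{weight} of a path is
\[
\prod_{j \text{ a corner}} q_j \prod_{j \text{ straight}} (1+q_j).
\]
Let $\Omega_a$ be the total weight of the paths that end at $(a,N-a)$.

\begin{lemma}
\label{L:paths}
Let $C := C_{n,m}$ and $a := m-1$. Then
\begin{equation}
\label{leaf}
\tfrac13 \E z^C \leq \E[z^C;\,\cE] = q_N\Omega_a \leq \E z^C.
\end{equation}
Let $\Q$ be the probability measure with density proportional to
$z^C\mathbf 1(\cE)$. Under~$\Q$ there is a random path~$\omega$ ending at $(a,N-a)$,
with law proportional to weight, such that
\begin{equation}
\label{Csum}
C = N + \sum_{j=1}^{N-1} j\,Y_j.
\end{equation}
Given~$\omega$, we have $Y_j = 1$ at each corner, and the remaining $Y_j$ are
independent Bernoulli variables with means $p_j := q_j/(1+q_j)$.
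\end{lemma}

\begin{proof}
If $\cE$ fails, exchange the target with whichever of its neighbors comes last in
the list. The run is unchanged until the step at which the target was the pivot. At
that step the neighbor is now the pivot, and the same number of comparisons is made.
So the cost does not decrease. The new list lies in~$\cE$, and each list in~$\cE$
arises in this way from at most two others. This proves the first inequality
in~\eqref{leaf}, and the last is trivial.

A run in~$\cE$ is a sequence of states from $(a,N-a)$ to $(0,0)$ in which each move
decreases one coordinate. A visited state with coordinate sum~$j$ contributes $j$ to
the cost and a factor $1/(j+1)$ to the probability, hence a factor $q_j$ to
$\E[z^C;\,\cE]$. Joining consecutive states by segments produces a path~$\omega$.
The runs that produce a given path are exactly those that visit its two ends, all of
its corners, and an arbitrary subset of its straight vertices. The remaining
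assertions follow, with $Y_j$ the indicator that vertex~$j$ is visited.
\end{proof}

The path weights are those of an Ising chain with position-dependent couplings, and
the rank plays the role of the magnetization. We sum them by the classical method of
transfer matrices.

\begin{lemma}
\label{L:transfer}
For $0 < y \leq 1$, with $\nu_j := \nu(q_j,y)$,
\[
X^{-1}\prod_{j=1}^{N-1}\nu_j \leq \sum_{a=0}^N \Omega_ay^a
\leq 2\prod_{j=1}^{N-1}\nu_j.
\]
\end{lemma}

\begin{proof}
The sum equals $\mathbf w^{\top}M_{N-1}\cdots M_1\mathbf w$, where
\[
\mathbf w := \begin{pmatrix}1\\ \sqrt y\end{pmatrix}, \qquad
M_j := \begin{pmatrix}1+q_j & q_j\sqrt y\\ q_j\sqrt y & (1+q_j)y\end{pmatrix}.
\]
The symmetric matrix $M_j$ has norm $\nu_j$, and $|\mathbf w|^2 \leq 2$. This gives
the upper bound.

For the lower bound we may assume $y < 1$, by continuity. The positive eigenvector
of $M_j$ is $\mathbf e_j = (1,\epsilon_j)^{\top}$, where
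\[
\epsilon_j^{-1} - \epsilon_j = (1 + 1/q_j)\,(y^{-1/2} - y^{1/2}).
\]
Thus $\epsilon_j \leq \sqrt y$, and $\epsilon_j$ is an increasing function of~$q_j$.
Multiplying the equation by $\epsilon_j$ shows that $(1+1/q_j)\epsilon_j$ is a
decreasing function of~$q_j$. Entrywise we have $\mathbf w \geq \mathbf e_1$ and
$\mathbf e_j \geq \min\{1,\epsilon_j/\epsilon_{j+1}\}\,\mathbf e_{j+1}$, and also
$\mathbf w^{\top}\mathbf e_{N-1} \geq 1$. So the sum is at least
\[
\prod_{j=1}^{N-1}\nu_j\ \prod_{j=1}^{N-2}\min\{1,\epsilon_j/\epsilon_{j+1}\}.
\]
The sequence $(q_j)$ is log-convex, so it first decreases and then increases. If its
minimum over $1 \leq j \leq N-1$ is at~$i$, then the second product telescopes to
\[
\frac{\epsilon_i}{\epsilon_{N-1}} \geq \frac{1+1/q_{N-1}}{1+1/q_i}
\geq \max\Bigl\{\frac{q_i}{q_{N-1}},\ \frac1{1+1/q_i}\Bigr\}
\geq \max\Bigl\{z^{-n},\frac1n\Bigr\}. \qedhere
\]
\end{proof}

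\begin{lemma}
\label{L:W}
For $0 < \theta \leq 1$,
\begin{equation}
\label{Wmgf}
\E z^{W_n} = O\Bigl(X\,\frac{z^N}{n^2}\prod_{j=1}^{N-1}(1+2q_j)\Bigr).
\end{equation}
In particular, $\ln\E z^{W_n} = O(e^{\theta n})$.
\end{lemma}

\begin{proof}
Given that the first pivot has rank $i+1$, the variable $W_n$ is $n-1$ plus the
maximum of independent copies of $W_i$ and $W_{n-1-i}$, where $W_0 := 0$. We bound
the maximum of two powers by their sum, as in Devroye~\cite{Dev01}. For $p \geq 2$,
induction on~$n$ gives $\|W_n\|_p \leq c_pn$, with
\[
c_p := \bigl[1 - (2/(p+1))^{1/p}\bigr]^{-1} = O(p/\ln p).
\]
Hence $\E e^{W_n/n} = O(1)$.

Let $\Sigma_j := \sum_{i=0}^j \E z^{W_i}$ and
$r := \min\{\lfloor1/\theta\rfloor, N\}$. We have just shown that
$\Sigma_r = O(r)$. The recursion also gives $\E z^{W_{j+1}} \leq 2q_j\Sigma_j$, and
so
\[
\E z^{W_n} \leq 2q_N\,\Sigma_r\prod_{j=r}^{N-1}(1+2q_j).
\]
Now \eqref{Wmgf} follows from $\prod_{j=1}^{r-1}(1+2q_j) \geq (r+1)(r+2)/6$ and
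$n/r = O(1+\theta n) = O(X)$. For the last assertion, use the identity
\begin{equation}
\label{prod}
\prod_{j=1}^{N-1}(1+2q_j)
= \frac{n(n+1)}6\prod_{j=1}^{N-1}\Bigl(1 + 2\,\frac{z^j-1}{j+3}\Bigr)
\end{equation}
and the inequality $(z^j-1)/j \leq z^n/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mgf}]
Let $a := m-1 \leq N/2$, let $\phi_i$ be as in Theorem~\ref{T:logconcave}, and put
\[
\Phi := \inf_{0<y\leq1}\ \sum_{i=0}^N \phi_iy^{i-a}.
\]
By Lemmas~\ref{L:paths} and~\ref{L:transfer},
$\ln(\Phi/m) = \inf_y\Lambda(\theta,y) + O(1+\ln X)$. It remains to compare
$\Phi/m$ with~$\phi_a$. They are equal if $a = 0$, so suppose $a \geq 1$.

By log-concavity and symmetry, $y_0 := \phi_{a-1}/\phi_a \leq 1$, and
$\phi_iy_0^i$ is largest at $i = a$. The choice $y = y_0e^{-1/m}$ gives
\[
\Phi \leq \phi_a\sum_{i\geq0}e^{(a-i)/m} = O(m\phi_a).
\]
In the other direction, $\ln(\phi_a/\phi_0)$ is $O(n)$ by
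Theorem~\ref{T:logconcave} and $O(e^{\theta n})$ by Lemma~\ref{L:W}, so it is
$O(X)$. Log-concavity gives $\phi_{a-i} \geq \phi_a(\phi_0/\phi_a)^{i/a}$, which is
at least a constant multiple of $\phi_a$ for $0 \leq i \leq a/X$. Since
$\Phi \geq \sum_{i\leq a}\phi_i$, we conclude that $m\phi_a = O(X\Phi)$.
\end{proof}

\section{Right-tail large deviations for {\tt QuickSelect}$(n,m)$}
\label{S:LD}

In this section we prove the main theorem. Recall $B_{n,m}(k)$ from~\eqref{B}.

\begin{theorem}
\label{T:main}
There is an absolute constant $x_0$ such that the following hold for all integers
$n$ and $k$ with $x_0n \leq k \leq \binom n2 - n$. Write $x := k/n$.

{\rm (a)} For every $1 \leq m \leq (n+1)/2$,
\[
\ln\P(C_{n,m} \geq k) = \ln B_{n,m}(k) + O(\ln x).
\]

{\rm (b)} For the median $m = \lceil n/2\rceil$ we have
\begin{equation}
\label{Bmed}
B_{n,m}(k) = \inf_{z\geq1}\ \frac{z^{n-1-k}}{mn}
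\prod_{j=1}^{n-2}\Bigl(1+\frac{2z^j}{j+1}\Bigr),
\end{equation}
and with this~$m$ also $\ln\P(W_n \geq k) = \ln B_{n,m}(k) + O(\ln x)$.
\end{theorem}

The upper bounds are Chernoff bounds. For the lower bound we tilt exponentially and
apply a normal approximation, in the manner of Bahadur and Rao~\cite{BR}. The
required independence will come from conditioning on the path of
Lemma~\ref{L:paths}. We take $x_0$ as large as needed; this also makes $n$ large.

We first record some properties of~$\nu$. With $p := q/(1+q)$ we have
$\nu(q,y) = (1+q)g(p)$, where
\[
g(p) := \tfrac12\Bigl[1 + y + \sqrt{(1-y)^2 + 4p^2y}\Bigr].
\]
For $0 \leq y \leq 1$, direct calculation gives
\begin{equation}
\label{g}
g(0) = 1, \qquad g(1) = 1+y, \qquad 0 \leq g'(p) \leq 1, \qquad g''(p) \leq 1/p.
\end{equation}
Let $D := q\,\partial/\partial q = p(1-p)\,\partial/\partial p$. Then
$D\ln\nu = p + p(1-p)g'/g$, and hence
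\begin{equation}
\label{D}
p \leq D\ln\nu \leq 2p, \qquad D^2\ln\nu \leq 3p(1-p).
\end{equation}

Note that $\ln B_{n,m}(k)$ is the infimum of $\Lambda(\theta,y) - \theta k$. Since
$\nu \geq 1+q$ and $k < \binom n2$, it is attained, provided that we allow $y = 0$
when $m = 1$. For the rest of this section, $(\theta,y)$ denotes a minimizer.
By~\eqref{D} we have $\partial\Lambda/\partial\theta < 3n$ at $\theta = 0$. So
$\theta > 0$ and $\partial\Lambda/\partial\theta = k$ at the minimizer, and
\eqref{D} gives
\begin{equation}
\label{saddle}
\sum_{j=1}^{N-1} jp_j \leq k - N \leq 2\sum_{j=1}^{N-1} jp_j.
\end{equation}
The next lemma identifies the scale~$s$ of the summands that matter
in~\eqref{Csum}, and the scale~$\sigma$ of the fluctuations of their sum. Let
$w_j := p_j(1-p_j)$.

\begin{lemma}
\label{L:scales}
We have $\theta \leq n^{-1/3}$. Define
\[
s := \max\{j \leq N-1: q_j \leq 1\}, \qquad \lambda := \theta s, \qquad
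\sigma^2 := s^2e^{\lambda}/\lambda.
\]
Then $\lambda \asymp \ln x$ and $\ln X = O(\lambda)$. Moreover,
\begin{equation}
\label{sums}
\sum_{s/2\leq j\leq s} j^2w_j \asymp \sigma^2, \qquad
\sum_{j=1}^{N-1} j^re^{j/s}w_j = O(s^{r-2}\sigma^2) \quad (r = 2,3).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{saddle}, $\sum_j j(1-p_j) \geq \binom n2 - k \geq n$. On the other hand,
$1-p_j \leq \min\{1,(j+1)e^{-\theta j}\}$, so $\theta > n^{-1/3}$ would make this sum
$O(n^{2/3}\ln^2n)$. Thus $\theta \leq n^{-1/3}$. In particular $q_1 \leq 1$, and by
log-convexity $q_j \leq 1$ for all $j \leq s$. For such~$j$ we have
$p_j \asymp w_j \asymp q_j$.
\smallskip

\noindent\emph{Case} 1: $s = N-1$.
Here \eqref{saddle} gives $x \asymp (e^{\lambda}-1)/\lambda$, so
$\lambda \asymp \ln x$. Also $\ln X \leq \theta n = O(\lambda)$.
\smallskip

\noindent\emph{Case} 2: $s < N-1$.
Here $q_s \leq 1 < q_{s+1}$, so $e^{\lambda} \asymp s$ and
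$s+1 \geq 1/\theta \geq n^{1/3}$. Thus $\lambda \asymp \ln n \geq \ln X$.
Furthermore $p_j \asymp 1$ for all $j \geq s - 1/\theta$, and in particular for the
largest $\lfloor n^{1/3}\rfloor$ values of~$j$. By~\eqref{saddle},
$n^{1/3} = O(x)$, so $\ln x \asymp \ln n$.
\smallskip

In both cases $\lambda$ is large. The terms with $j \leq s$ in~\eqref{sums} are
handled by
\[
\sum_{s/2\leq j\leq s} j^{r-1}e^{\theta j} \asymp \sum_{j\leq s} j^{r-1}e^{\theta j}
\asymp s^{r-1}e^{\lambda}/\theta = s^{r-2}\sigma^2.
\]
Terms with $j > s$ occur only in Case~2. For them,
$w_j \leq 1/q_j \leq \frac{j+1}{s+2}e^{-\theta(j-s-1)}$. Since
$1/s = \theta/\lambda \leq \theta/2$, they contribute $O(s^r/\theta)$. This is
$O(s^{r-2}\sigma^2)$, because $e^{\lambda} \asymp s$.
\end{proof}

Now let $C$, $\Q$, and $\omega$ be as in Lemma~\ref{L:paths}, with the minimizing
value of~$\theta$.

\begin{lemma}
\label{L:window}
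There is an absolute constant~$A$ such that
\[
\Q(k \leq C \leq k + As) \geq e^{-O(\lambda)}.
\]
\end{lemma}

\begin{proof}
\emph{Step} 1: \emph{the conditional mean.}
Let $|u| \leq 1/s$. Replacing $\theta$ by $\theta+u$ changes $w_j$ by a factor
between $e^{-j/s}$ and $e^{j/s}$. Hence \eqref{D} and~\eqref{sums} give
\[
\Lambda(\theta+u,y) \leq \Lambda(\theta,y) + uk + O(u^2\sigma^2).
\]
Apply Theorem~\ref{T:mgf} and~\eqref{leaf} at $\theta$ and at
$\theta+u \in (0,2\theta]$, recalling that $y$ minimizes $\Lambda(\theta,\cdot)$. We
obtain
\[
\E_{\Q}e^{u(C-k)} \leq \exp[O(\lambda) + O(u^2\sigma^2)].
\]
By Jensen's inequality the same bound holds with $C$ replaced by
$\overline C := \E_{\Q}[C \mid \omega]$. We may take $u = \pm\sqrt{\lambda}/\sigma$,
since $s\sqrt{\lambda}/\sigma = \lambda e^{-\lambda/2}$ is small. Markov's inequality
then shows that, for a suitable constant $A_1$,
\begin{equation}
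\label{good1}
|\overline C - k| \leq A_1\sigma\sqrt{\lambda}
\end{equation}
with $\Q$-probability at least $5/6$.
\smallskip

\emph{Step} 2: \emph{the conditional variance.}
Suppose that vertices $j$, $j+1$, $j+2$ of a path are all corners, so that steps
$j, \dots, j+3$ alternate. Exchange the middle two of these steps. This makes
vertices $j$ and $j+2$ straight, and it changes neither the endpoint nor the type of
any other vertex. The operation is injective and increases weight. Hence three given
consecutive vertices are all corners with $\Q$-probability at most $1/2$.

Divide the integers in $[s/2,s]$ into consecutive triples, omitting at most the two
smallest. Give each triple the least of its three values $j^2w_j$ as its mass. These
three values are comparable, so the total mass is of order $\sigma^2$
by~\eqref{sums}. The triples that contain a straight vertex carry on average at
least half of the mass. With probability at least $1/3$ they therefore carry at least
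a quarter of it, and then
\begin{equation}
\label{good2}
\sum_{j\leq s,\ j\text{ straight}} j^2w_j \asymp \sigma^2.
\end{equation}

\emph{Step} 3: \emph{a second tilt.}
With probability at least $1/6$, the path satisfies both \eqref{good1}
and~\eqref{good2}. Fix such a path. For $|u| \leq 1/s$, let $\Q_u$ be
$\Q(\cdot \mid \omega)$ tilted by $e^{uC}$. Under $\Q_u$ the summands
in~\eqref{Csum} are still independent. By \eqref{sums} and~\eqref{good2}, their
variances add up to a quantity of exact order $\sigma^2$, and their third absolute
central moments add up to $O(s\sigma^2)$.

The derivative in~$u$ of the mean of~$C$ under $\Q_u$ is its variance. So
by~\eqref{good1} there is a value $u = O(\sqrt{\lambda}/\sigma)$, with
$|u| \leq 1/s$, for which the mean equals~$k$. Let $E$ be the event
$\{k \leq C \leq k+As\}$. The error in the Berry--Esseen theorem is $O(s/\sigma)$, so
if the constant~$A$ is large enough then
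$\Q_u(E) \geq s/\sigma \geq e^{-\lambda}$. Undoing the tilt and using Jensen's
inequality, we find
\begin{align*}
\Q(E \mid \omega)
&= \E_{\Q}[e^{u(C-k)} \mid \omega]\ \E_{\Q_u}[e^{-u(C-k)};\,E] \\
&\geq e^{u(\overline C-k)}\,e^{-A}\,e^{-\lambda} = e^{-O(\lambda)}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a) By Theorem~\ref{T:mgf} and Lemma~\ref{L:scales},
\[
z^{-k}\E z^C = e^{O(\lambda)}B_{n,m}(k).
\]
The left side is an upper bound on $\P(C \geq k)$. Conversely,
\[
\P(C \geq k) \geq \E[z^C;\,\cE]\ z^{-k-As}\ \Q(k \leq C \leq k+As)
\geq e^{-O(\lambda)}z^{-k}\E z^C
\]
by \eqref{leaf} and Lemma~\ref{L:window}. Since $\lambda \asymp \ln x$, this
proves~(a).

(b) From~\eqref{nu} we see that $\nu(q,y) \geq (1+2q)\sqrt y$, with equality at
$y = 1$. Since $m \geq n/2$, the choice $y = 1$ is optimal, which
gives~\eqref{Bmed}. The lower bound for $W_n$ follows from~(a) because
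$W_n \geq C_{n,m}$. The upper bound follows from Markov's inequality
and~\eqref{Wmgf}, applied at the minimizing~$\theta$.
\end{proof}

\section{Explicit right-tail asymptotics}
\label{S:explicit}

In this section we evaluate $B_{n,m}(k)$ in three regimes. For $x > 2$, define
$\xi = \xi(x) > 0$ and $R(x)$ by
\[
I(\lambda) := \int_0^{\lambda}\frac{e^u-1}{u}\dd u, \qquad 2I'(\xi) = x, \qquad
R(x) := x\xi - 2I(\xi).
\]
As $x \to \infty$ we have $e^{\xi} \sim \frac12x\ln x$ and
$R(x) = x\ln x + x\ln\ln x + O(x)$, in agreement with~\eqref{FHtail}.

We will twice use the following observation. Suppose that
$2I(\lambda) - \lambda x - \Theta(\lambda)$ is convex in~$\lambda$, and that
$\Theta = o(x)$ uniformly on $[\xi-1,\xi+1]$. Because $I'' \asymp x$ on that
interval, the minimum is attained at a point $\lambda^* = \xi + o(1)$, and
\begin{equation}
\label{perturb}
-R(x) - \Theta(\lambda^*)
\leq \min_{\lambda\geq0}\,[2I(\lambda) - \lambda x - \Theta(\lambda)]
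\leq -R(x) - \Theta(\xi).
\end{equation}

\subsection{The limiting distributions}

For $0 \leq \delta < 1$, and with $Q(s) := e^{\lambda s}/s$, let
\[
\Theta_{\delta}(\lambda) := \sup_{\eta\geq0}\Bigl\{\delta\eta
- \int_0^1\Bigl[\sqrt{Q(s)^2+\eta^2} - Q(s)\Bigr]\dd s\Bigr\}.
\]

\begin{theorem}
\label{T:limit}
Fix $0 < t < 1$ and let $\delta := |1-2t|$. As $x \to \infty$,
\begin{equation}
\label{limit}
\ln\P(J(t) > x)
= \min_{\lambda\geq0}\,[2I(\lambda) - \lambda x - \Theta_{\delta}(\lambda)]
+ O(\ln x).
\end{equation}
In particular, $\ln\P(J(1/2) > x) = -R(x) + O(\ln x)$, and for $t \neq 1/2$,
\begin{equation}
\label{ratio}
\ln\frac{\P(J(t) > x)}{\P(J(1/2) > x)}
\sim -\frac{(\frac12x\ln x)^{\delta}}{2\delta\ln x}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $t \leq 1/2$. Fix a large~$x$, take $m = \lceil tn\rceil$ and
$k = \lceil(x+1)n\rceil$, and let $n \to \infty$. Then
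$\P(C_{n,m} \geq k) \to \P(J(t) > x)$. Put $\theta = \lambda/n$ and
$y = e^{-2\eta/n}$. For bounded $\lambda,\eta \geq 0$,
\[
\nu(q_j,y) = 1 + q_j - \frac{\eta}n + \sqrt{q_j^2 + \frac{\eta^2}{n^2}}
+ O\Bigl(\frac1{jn}\Bigr),
\]
and this differs from $1 + 2/(j+1)$ by $O(1/n)$. Dividing by $1 + 2/(j+1)$ and
passing to a Riemann integral, we see that $\Lambda(\theta,y) - \theta k$ converges
locally uniformly to
\begin{equation}
\label{cont}
-\ln(6t) + 2I(\lambda) - \lambda x - \delta\eta
+ \int_0^1\Bigl[\sqrt{Q^2+\eta^2} - Q\Bigr]\dd s.
\end{equation}
These functions are convex in $(\lambda,\eta)$, because the largest eigenvalue of a
positive matrix with log-convex entries is log-convex (Kingman~\cite{Kingman}).
Since $\sqrt{Q^2+\eta^2} \geq \max\{1/s,\eta\}$, the function~\eqref{cont} is at
least $I(\lambda) - \lambda x + 2t\eta - O(\ln(2+\eta))$, which tends to infinity
with $\lambda+\eta$. Hence the infima converge too, and Theorem~\ref{T:main}
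gives~\eqref{limit}. For $t = 1/2$ we have $\Theta_0 = 0$.

Now let $0 < \delta < 1$. In the definition of $\Theta_{\delta}$, substitute
$\eta = cQ(\delta)$ and $s = \delta + w/\lambda$. The expression in braces becomes
$Q(\delta)/\lambda$ times
\[
\int_{-\delta\lambda}^{(1-\delta)\lambda}
\Bigl[c\,\mathbf 1(w<0) + V - \sqrt{V^2+c^2}\Bigr]\dd w,
\qquad V := \frac{\delta e^w}{s}.
\]
For $w > 0$ the integrand is at most $c^2e^{-w}/(2\delta)$ in absolute value. For
$w < 0$ it lies between $0$ and $\min\{c,V\}$. Here $V \leq 2e^w$ if
$s \geq \delta/2$, and the range $s < \delta/2$ contributes
$O(\lambda^2e^{-\delta\lambda/2})$. By dominated convergence, as
$\lambda \to \infty$ the integral tends to
\[
\int_{-\infty}^{\infty}
\Bigl[c\,\mathbf 1(w<0) + e^w - \sqrt{e^{2w}+c^2}\Bigr]\dd w = c\,[1-\ln(2c)].
\]
(An antiderivative of $\sqrt{e^{2w}+c^2} - e^w$ is that same function minus
$c\,\mathrm{arsinh}(ce^{-w})$.) The limit has maximum $1/2$, attained at $c = 1/2$.
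All these functions of~$c$ are concave, so their suprema converge. Thus
$\Theta_{\delta}(\lambda) \sim e^{\delta\lambda}/(2\delta\lambda)$, and
\eqref{ratio} follows from~\eqref{perturb}.
\end{proof}

\subsection{Intermediate costs}

Our next result shows, for the median, that the limiting distribution predicts the
true tail to within a power of~$x$ as long as $x = O(\sqrt n)$, and that it ceases
to do so when $x/\sqrt n \to \infty$.

\begin{theorem}
\label{T:intermediate}
Let $m = \lceil n/2\rceil$ and $k = (x+1)n$, where $x \to \infty$ and
$x = o(n/\ln n)$. Then
\[
\ln\P(C_{n,m} \geq k) = -R(x) - (1+o(1))\frac{x^2\ln x}{4n} + O(\ln x),
\]
and the same is true for $W_n$.
\end{theorem}

\begin{proof}
Use \eqref{Bmed} and~\eqref{prod} with $z = e^{\lambda/n}$. Uniformly for
$|\lambda-\xi| \leq 1$ we have $e^{\lambda} = o(n)$, and so the numbers
$d_j := (z^j-1)/(j+3)$ satisfy
\[
\max_j d_j = o(1), \qquad \sum_{j=1}^{n-2}d_j = I(\lambda) + O(1), \qquad
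\sum_{j=1}^{n-2}d_j^2 \sim \frac{e^{2\lambda}}{2n\lambda}.
\]
The logarithm of the expression minimized in~\eqref{Bmed} is convex in~$\lambda$,
and on this interval it equals
$2I(\lambda) - \lambda x - (1+o(1))e^{2\lambda}/(n\lambda) + O(1)$. Now apply
\eqref{perturb} and Theorem~\ref{T:main}.
\end{proof}

\subsection{Quadratic costs}

\begin{theorem}
\label{T:quadratic}
Fix $0 < \alpha < 1$ and put $\beta := 1-\sqrt{1-\alpha}$. If $m \leq (n+1)/2$ and
$m/n \to t \in [0,1/2]$, then
\begin{multline*}
\ln\P\Bigl(C_{n,m} \geq \alpha\binom n2\Bigr) = -\beta n\ln n \\
+ n\Bigl[\beta + (1-\beta)\ln(1-\beta)
+ \beta H\bigl(\min\{t/\beta,\tfrac12\}\bigr)\Bigr] + o(n).
\end{multline*}
\end{theorem}

\begin{proof}
Let $k := \lceil\alpha\binom n2\rceil$, and let $\ell$ be the least integer such that
$\sum_{j=n-\ell}^{n-1}j \geq k$. Then $\ell = \beta n + O(1)$, and the sum
exceeds~$k$ by less than~$n$. By~\eqref{g},
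\[
\max\{1,\ q(1+y)\} \leq \nu(q,y) \leq \min\{1+2q,\ (1+q)(1+y)\}.
\]
On each side, use the first bound for $j < n-\ell$ and the second for
$j \geq n-\ell$. The lower bounds, which hold for every~$z$, give
\[
B_{n,m}(k) \geq \frac{(n-\ell)!}{m\,n!}\ \inf_{0<y\leq1}\,(1+y)^{\ell-1}y^{1-m}.
\]
Next choose $z$ so that $q_{n-\ell} = 1$. Then $\theta \asymp (\ln n)/n$, and
\[
\sum_{j<n-\ell}q_j + \sum_{j\geq n-\ell}q_j^{-1} = O(n/\ln n).
\]
So the upper bounds give the reverse inequality up to a factor $e^{O(n/\ln n)}$. The
infimum over~$y$ is $\exp[\beta nH(\min\{t/\beta,\frac12\}) + o(n)]$. Stirling's
formula and Theorem~\ref{T:main} complete the proof.
\end{proof}

\begin{remark}
There is thus a phase transition at $\beta = 2t$, that is, at $\alpha = 4t(1-t)$. Up
to this threshold, cost $\alpha\binom n2$ is as likely for the $t$th quantile as for
the median, to within a factor $e^{o(n)}$. Beyond it, that cost is exponentially less
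likely for the $t$th quantile.
\end{remark}

\section{Right-tail behavior of worst-case {\tt Find}}
\label{S:worst}

In this section we remove the undetermined power of~$x$ for the variable~$S$
of~\eqref{Sfix}. Let $\rho$ be the Dickman function and $\rho_2 := \rho*\rho$. We use
two known facts (Hensley~\cite{Hensley}, Smida~\cite{Smida}): with $\gamma$ denoting
Euler's constant,
\begin{equation}
\label{rho2}
x\rho_2(x) = 2\int_{x-1}^x\rho_2(u)\dd u, \qquad
\rho_2(x) \sim \frac{e^{2\gamma-R(x)}}{\sqrt{2\pi x}} \quad (x \to \infty).
\end{equation}

\begin{theorem}
\label{T:worst}
There is a constant $c_* \in (0,\infty)$ such that
\[
\P(S > x+1) \sim c_*\,\rho_2(x) \qquad \text{as } x \to \infty.
\]
\end{theorem}

Following an idea of de Bruijn~\cite{dB}, we show that the ratio of the two sides is
nearly an average of its own earlier values. By~\eqref{rho2},
\[
K_x(u) := \frac{2\rho_2(x-u)}{x\rho_2(x)}, \qquad 0 \leq u \leq 1,
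\]
is a probability density. Since $R' = \xi$, we have $K_x(u) \sim 2e^{u\xi}/x$
uniformly in~$u$. Hence, for all large~$x$,
\begin{equation}
\label{kernel}
K_x(u) \geq x^{u-1}, \qquad \int_{1/2}^1K_x(u)\dd u \geq \frac12.
\end{equation}
Let $x = \zeta_0, \zeta_1, \dots$ be the Markov chain that moves from $\zeta$ to
$\zeta-u$ with density $K_{\zeta}(u)$. For a large number~$A$, let $\tau$ be the
first time at which $\zeta_{\tau} \leq A$.

\begin{lemma}
\label{L:average}
If $r$ is a bounded measurable function on $[A-1,A]$, then
$h(x) := \E_x\,r(\zeta_{\tau})$ has a limit as $x \to \infty$.
\end{lemma}

\begin{proof}
For $x > A$ we have $h(x) = \int_0^1K_x(u)h(x-u)\dd u$. Let $Y \geq A$. By the strong
Markov property, the values of~$h$ on $[Y,\infty)$ lie between its infimum and
supremum on $[Y-1,Y]$. If these are equal we are done. Otherwise normalize them to be
$0$ and~$1$. Replacing $h$ by $1-h$ if necessary, we may suppose that the set
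\[
E := \{w \in [0,1]: h(Y-1+w) \geq \tfrac12\}
\]
has measure at least $1/2$.

Fix $y \in [0,1]$ and use~\eqref{kernel}. If $w \geq y$, the chain moves from $Y+y$
to $Y-1+w$ in one step with density at least $1/(Y+1)$. If $w < y$, it does so in two
steps, by way of a point $Y+y'$ with $0 < y' < w$, with density at least
\[
\int_0^w(Y+1)^{y-y'-1}(Y+1)^{y'-w}\dd y' \geq \frac w{Y+1}.
\]
Therefore
\[
h(Y+y) \geq \frac1{2(Y+1)}\int_Ew\dd w \geq \frac1{16(Y+1)}.
\]
So the oscillation of~$h$ on $[Y,Y+1]$ is at most $1 - 1/[16(Y+1)]$ times its
oscillation on $[Y-1,Y]$. The product of these factors over $Y = A, A+1, \dots$ is
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:worst}]
Let $G(x) := \P(S > x+1)$, a continuous function, and let $r := G/\rho_2$. Letting
$n \to \infty$ in Theorem~\ref{T:main} and using Theorem~\ref{T:limit}, we find
$\ln G(x) = -R(x) + O(\ln x)$. Thus $r(x) = x^{O(1)}$.

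By \eqref{Sfix} and inclusion--exclusion, for $x > 0$,
\[
G(x) + \Delta(x) = 2\int_0^1G\Bigl(\frac xu-1\Bigr)\dd u
= 2x\int_x^{\infty}\frac{G(y-1)}{y^2}\dd y,
\]
where
\[
0 \leq \Delta(x) := \P(US' > x,\ (1-U)S'' > x) \leq G(2x-1).
\]
Hence the derivative of $x[G(x)+\Delta(x)]$ is $2[G(x) + \Delta(x) - G(x-1)]$.
Integrate this from $x$ to~$\infty$ and divide by $x\rho_2(x)$. The result is
\begin{equation}
\label{volterra}
r(x) = \int_0^1K_x(u)\,r(x-u)\dd u - \varepsilon(x),
\end{equation}
where
\[
0 \leq \varepsilon(x)
:= \frac{x\Delta(x) + 2\int_x^{\infty}\Delta(y)\dd y}{x\rho_2(x)}
\leq \exp[-(1+o(1))\,x\ln x].
\]
Iterating~\eqref{volterra} gives
$r(x) = h(x) - \E_x\sum_{i<\tau}\varepsilon(\zeta_i)$, with $h$ as in
Lemma~\ref{L:average}. By~\eqref{kernel}, the expected number of visits of the chain
to an interval of length $1/2$ is at most~$2$. So, uniformly for $x \geq A$,
\[
0 \leq h(x) - r(x) \leq \exp[-(1+o(1))A\ln A] \qquad (A \to \infty).
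\]
Since $h$ has a finite limit for each large~$A$, so does~$r$. The limit is positive,
because $h \geq \min_{[A-1,A]}r \geq A^{-O(1)}$, and for large~$A$ this exceeds the
last bound on $h-r$.
\end{proof}

\begin{remark}
We have not evaluated~$c_*$. Nor have we determined the power of~$x$ left open in
Theorems~\ref{T:main} and~\ref{T:limit}. Log-concavity in the rank locates a single
coefficient only up to such a factor in our argument, and an asymptotic equivalent
would seem to require a joint local limit theorem for the cost and the endpoint of
the path in Lemma~\ref{L:paths}.
\end{remark}

\end{document}
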